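\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\eff{\overline{\operatorname{Eff}}}
\def\nef{\operatorname{Nef}}

\title{Surfaces of lines on cubic fourfolds\\ and nef cycles on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve both of Ottem's bounds for the cone of surfaces on the variety of lines of a very general cubic fourfold. We also show that every projective hyperk\"ahler $2n$-fold satisfying the Lefschetz standard conjecture, for instance every one of $K3^{[n]}$-type, has nef classes that are not pseudoeffective in all codimensions from $2$ to $2n-2$.
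\end{abstract}

\section*{Introduction}

Nef divisors and nef curve classes on a smooth projective variety are pseudoeffective. In other codimensions this can fail, as Debarre--Ein--Lazarsfeld--Voisin \cite{delv} showed using abelian varieties. Ottem \cite{ottem} found a hyperk\"ahler example. If $X$ is the variety of lines on a very general cubic fourfold, then $\eff_2(X)$ is strictly contained in $\nef^2(X)$.

Ottem's theorem comes from an estimate. The space $N^2(X)$ has basis $g^2,c$, where $g$ and $c$ are the Chern classes of the dual tautological bundle. Voisin \cite{voisin} proved that $c$ is extremal, so
$$\eff_2(X)=\RR_{\ge0}\,c+\RR_{\ge0}\,(g^2-\tau c)$$
for a real number $\tau$, and Ottem proved that $1\le\tau\le\frac85$. The lower bound is given by the surface of lines meeting a fixed line, of class $\frac13(g^2-c)$. The upper bound says that $c_2(X)=5g^2-8c$ is not big. Earlier, Rempel had shown that no multiple of $3g^2-5c$ is effective (see \cite[\S2.3]{ottem}). Our first result moves both of Ottem's bounds.

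\begin{theorem}\label{cubic}
For the variety of lines $X$ on a very general cubic fourfold,
$$\frac{11}{10}<\tau\le\frac75 .$$
Equivalently, the class $10g^2-11c$ is big and the class $25c-4g^2$ is nef.
\end{theorem}

In particular, the surface of lines meeting a line and the surface of lines of second type are not extremal. In the other direction, $c_2(X)+\epsilon g^2$ is not pseudoeffective for any $\epsilon<\frac57$; the case $\epsilon=0$ was raised as a question in \cite{ottem}. We have not determined the exact value of $\tau$.

Our second result shows that the existence of nef classes that are not pseudoeffective has nothing to do with cubics, genericity, or dimension four.

\begin{theorem}\label{general}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$ which satisfies the Lefschetz standard conjecture. For every $k$ with $2\le k\le 2n-2$, there is a nef class of codimension $k$ on $X$ which is not pseudoeffective.
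\end{theorem}

The range of $k$ is optimal. The hypothesis holds for all projective manifolds of $K3^{[n]}$-type by Charles--Markman \cite{CM}, so the theorem applies to the variety of lines of \emph{every} smooth cubic fourfold. It holds for generalized Kummer type with $n+1$ prime by Foster \cite{foster}. Recent preprints establish it for generalized Kummer type in all dimensions (see \cite[Proposition 4.3]{WW}) and for OG10-type \cite[Theorem 6.1]{HS}.

The proofs do not use specialization. A surface on which $25c-4g^2$ is negative would destabilize the tautological bundle, and so would lift to the universal line. We exclude this by applying Voisin's positivity argument for the symplectic form to a family of concurrent coplanar lines. The new effective surfaces come from Riemann--Roch on the threefold of lines that meet a triple line of second type. For Theorem \ref{general} we use positive differential forms, as in \cite{delv}, together with a variant of Verbitsky's hyperk\"ahler Wirtinger inequality \cite{wirtinger}.

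\section{Preliminaries}

All varieties are complex. We write $N^k(X)$ for the real vector space of numerical classes of codimension $k$, and $\eff_k(X)$ for the closed cone generated by $k$-dimensional subvarieties. Classes in its interior are \emph{big}, and its dual cone is $\nef^k(X)$. Projective bundles parameterize one-dimensional subspaces. Pullbacks are usually omitted from the notation.

\subsection{Hyperk\"ahler manifolds}

Let $X$ be a hyperk\"ahler manifold of dimension $2n$. After multiplying the Beauville--Bogomolov form $q$ by a positive real number, the Fujiki relation reads
\begin{equation}\label{fujiki}
\int_X x_1\cdots x_{2n}=\sum\ \prod_{\{i,j\}} q(x_i,x_j)\qquad (x_i\in H^2(X,\CC)),
\end{equation}
where the sum is over the partitions of $\{1,\dots,2n\}$ into pairs. The Poincar\'e pairing is perfect on the subalgebra generated by $H^2(X,\RR)$ \cite{verbitsky}.

Given a hyperk\"ahler metric, put $\omega=\omega_I$ and $\sigma=\omega_J+i\omega_K$. The classes of $\omega_I,\omega_J,\omega_K$ are $q$-orthogonal and have the same positive square. The next lemma is the variant of \cite[Proposition 3.4]{wirtinger} that we need.

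\begin{lemma}\label{wirt}
If $Z\subset X$ is a subvariety of dimension $l\ge2$, then $\int_Z(\sigma\bar\sigma)^j\omega^{l-2j}\ge0$ for $2j\le l$, and
$$\int_Z\sigma\bar\sigma\,\omega^{l-2}\le\frac{4\lfloor l/2\rfloor}{l(l-1)}\int_Z\omega^l .$$
\end{lemma}

\begin{proof}
On the tangent space at a smooth point of $Z$, choose coordinates with $\omega=\frac i2\sum dz_r\wedge d\bar z_r$ and $\sigma=\sum_{r\le l/2}\lambda_r\,dz_{2r-1}\wedge dz_{2r}$, where $\lambda_r\ge0$. The first claim follows. On the tangent space of $X$ the analogous coefficients all equal $1$, so $\sigma$ has operator norm $1$ and $\lambda_r\le1$. Finally, $\omega^l$ and $\sigma\bar\sigma\omega^{l-2}$ are respectively $l!$ and $4(l-2)!\sum\lambda_r^2$ times the volume form.
\end{proof}

\subsection{Two facts about surfaces}

We use Bogomolov's theorem \cite{bogomolov} in the following form. If $E$ is a rank two bundle on a smooth projective surface and $c_1(E)^2>4c_2(E)$, there is an exact sequence
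\begin{equation}\label{bog}
0\to A\to E\to H\otimes I\to0,
\end{equation}
where $I$ is an ideal of finite colength and $A,H$ are line bundles such that $A-H$ has positive degree with respect to every ample class.

The second fact is the usual positivity of the N\'eron--Tate height over a function field.

\begin{lemma}\label{height}
Let $F\to T$ be a morphism from a smooth projective surface onto a smooth curve, with integral fibers of class $h$. Let $D$ be a $\QQ$-divisor with $D\cdot h=1$. Then
$$\theta=K_{F/T}+2D-(D^2)h$$
has non-negative degree on every irreducible curve $M$ dominating $T$.
\end{lemma}

\begin{proof}
Let $M'$ be the normalization of $M$. The surface $F\times_TM'$ is Gorenstein with isolated singularities, hence normal. On its minimal resolution $F'$, the class $K_{F'/M'}$ is the pullback of $K_{F/T}$ minus an effective exceptional divisor. By adjunction, the tautological section $s\subset F'$ therefore satisfies $-s^2\le K_{F/T}\cdot M$. Since $s-D$ has degree zero on the fibers, the Hodge index theorem gives
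$$0\ge(s-D)^2=s^2-2D\cdot M+(D^2)(h\cdot M)\ge-\theta\cdot M.\qedhere$$
\end{proof}

\section{The variety of lines of a cubic fourfold}

Let $Y=\{f=0\}\subset\PP(V)=\PP^5$ be a very general cubic fourfold, and write $f(\cdot,\cdot,\cdot)$ for the symmetric trilinear form with $f(v,v,v)=f(v)$. We identify points and lines with subspaces of $V$. The class of any surface in $Y$ is an integral multiple of $h^2$, where $h$ is the hyperplane class. In particular, $Y$ contains no plane.

Let $X$ be the variety of lines on $Y$, with tautological subbundle $U$, and put $g=c_1(U^\vee)$ and $c=c_2(U^\vee)$. Then $X$ is a hyperk\"ahler fourfold \cite{BD}, its Hodge classes of degree four are spanned by $g^2$ and $c$, and
$$g^4=108,\qquad g^2c=45,\qquad c^2=27$$
(see \cite{amerik,ottem}). The class $c$ is represented by a Lagrangian surface \cite{voisin}. Since $(3g^2-5c)c=0$ and $(3g^2-5c)g^2=99$, in this section we can scale the symplectic form $\sigma$ so that
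\begin{equation}\label{norm}
\sigma\bar\sigma\cdot\alpha=(3g^2-5c)\cdot\alpha\qquad\text{for all }\alpha\in N^2(X).
\end{equation}

For $\ell\in X$, let $\Lambda_\ell=\{v\in V: f(\ell,\ell,v)=0\}$. This space has dimension $3$ or $4$, and $\ell$ is accordingly of first or second type. The lines of second type form an irreducible surface $S$ of class $5(g^2-c)$; see \cite{amerik} and \cite[\S2]{GK}.

\subsection{Lines through a point}

Let $P=\PP(U)$ be the universal line, with projections $p:P\to X$ and $\pi:P\to Y$. On $P$ we have $c=h(g-h)$ and $K_{P/Y}=g+h$. Also $p_*h^2=g$ and $p_*h^3=g^2-c$.

For $x\in Y$ put $T_x=\{v:f(x,x,v)=0\}$. The fiber $C_x=\pi^{-1}(x)$ is cut out in $\PP(T_x/x)=\PP^3$ by the quadric $Q_x(v)=f(x,v,v)$ and the cubic $f(v)$. The Zariski tangent space of $C_x$ at $\ell$ is $\operatorname{Hom}(\ell/x,\Lambda_\ell/\ell)$. Hence a line of first type is a smooth point of both $C_x$ and $\{Q_x=0\}$.

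\begin{lemma}\label{fibers}
The morphism $\pi$ is flat, and each component of each $C_x$ has degree divisible by $3$. The points $x$ where $Q_x$ has rank at most $2$ form a set of dimension at most $1$. For all other $x$, the curve $C_x$ is integral.
\end{lemma}

\begin{proof}
When $x$ and $T_x$ are fixed and $f$ varies, $Q_x$ is an arbitrary quadric in four variables. Rank at most $2$ is a condition of codimension $3$, and rank $0$ is one of codimension $10$. This gives the dimension bound, and shows that $Q_x$ is never zero. A surface in $C_x$ would now give a divisor of degree at most $2$ in $Y$, which is impossible. So all fibers are curves and $\pi$ is flat. The cone over a component of $C_x$ is a surface in $Y$, so its degree is divisible by $3$.

If $C_x$ is not integral, it therefore contains an integral cubic curve. Cones over twisted cubics in $\PP^5$ depend on $5+16=21$ parameters, and each imposes $1+4+7+10=22$ conditions on $f$. So the cubic curve is planar, and $Q_x$ vanishes on its plane and has rank at most $2$.
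\end{proof}

\begin{lemma}\label{push}
In the cohomology of $Y$ we have
\begin{gather*}
\pi_*g=6,\qquad \pi_*g^2=21h,\qquad \pi_*g^3=36h^2,\\
\pi_*\sigma=\pi_*(g\sigma)=0,\qquad \pi_*(\sigma\bar\sigma)=33h,\qquad \pi_*(g\sigma\bar\sigma)=33h^2.
\end{gather*}
\end{lemma}

\begin{proof}
The two vanishings follow from the Hodge types, as $H^{2,0}(Y)=0$. The other classes are multiples of powers of $h$. In degree four this follows from \eqref{fujiki}, because $p_*\pi^*$ sends primitive classes to classes $q$-orthogonal to $g$ \cite{BD}. The coefficients are determined by $\deg C_x=6$, by $h^4=3$ on $Y$, and by the numbers $g^2(g^2-c)=63$, $g^4=108$ and $\sigma\bar\sigma(g^2-c)=\sigma\bar\sigma g^2=99$ on $X$.
\end{proof}

\subsection{A nef class}

The upper bound rests on the following inequality on the universal line.

\begin{proposition}\label{key}
Let $\Sigma\subset P$ be an irreducible surface with $p(\Sigma)\not\subset S$. Then
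$$\int_\Sigma\sigma\bar\sigma\le 11\,gh\cdot\Sigma .$$
\end{proposition}

\begin{proof}
Suppose first that $\pi(\Sigma)$ is a curve, of degree $d$. Its preimage is an effective cycle containing $\Sigma$, so $\int_\Sigma\sigma\bar\sigma\le33d$ by Lemma \ref{push}. On the other hand, $gh\cdot\Sigma\ge3d$ by Lemma \ref{fibers}.

Suppose now that $\pi(\Sigma)$ is a surface. By Lemma \ref{fibers}, the threefold
$$\Sigma\times_YP=\{(x,\ell_1,\ell_2): (x,\ell_1)\in\Sigma,\ \ell_2\in C_x\}$$
is integral. It contains the section $\Delta=\{\ell_1=\ell_2\}$. Let $g_i$ and $\sigma_i$ be the pullbacks of $g$ and $\sigma$ by $\ell_i$. Writing $\ell_i=\langle x,v_i\rangle$, the expression $f(x,v_1,v_2)$ defines a section of
$$x^\vee\otimes(\ell_1/x)^\vee\otimes(\ell_2/x)^\vee,$$
a line bundle of class $g_1+g_2-h$. For general $(x,\ell_1)\in\Sigma$, the line $\ell_1$ is of first type, and on $C_x$ this section is the equation of the tangent plane to $\{Q_x=0\}$ at $\ell_1$. So it is not identically zero, and it vanishes to order at least two along $\Delta$. We obtain an effective $2$-cycle
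$$G\sim g_1+g_2-h-2\Delta .$$

Consider the holomorphic $2$-form $\eta=\sigma_1+2\sigma_2$. Pushing forward to $\Sigma$ by flat base change and Lemma \ref{push}, the terms involving both $\sigma_1$ and $\sigma_2$ vanish, and
$$\int_{\Sigma\times_YP}(g_1+g_2-h)\,\eta\bar\eta=6\int_\Sigma\sigma\bar\sigma+4\bigl(33(g-h)h+33h^2\bigr)\cdot\Sigma .$$
On $\Delta$ we have $\eta=3\sigma$. Therefore
$$0\le\int_G\eta\bar\eta=132\,gh\cdot\Sigma+(6-18)\int_\Sigma\sigma\bar\sigma .\qedhere$$
\end{proof}

The choice of $\eta$ has a simple explanation. Along $G$, the plane spanned by $\ell_1$ and $\ell_2$ cuts $Y$ in three concurrent lines. For a triangle of lines one has $\sigma_1+\sigma_2+\sigma_3=0$, and so $\eta=\sigma_2-\sigma_3$.

\begin{proposition}\label{nefclass}
The class $25c-4g^2$ is nef.
\end{proposition}

\begin{proof}
Suppose that $Z\subset X$ is an irreducible surface with
$$\gamma:=\frac{c\cdot Z}{g^2\cdot Z}<\frac4{25}.$$
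For $S$ this ratio is $\frac27$, so $Z\ne S$. As $\gamma<\frac14$, the pullback of $U^\vee$ to a resolution of $Z$ fits into a sequence \eqref{bog}. Since $g=A+H$ is nef, $g\cdot H\le\frac12g^2$. After blowing up points to make $I$ invertible, we get a line bundle quotient of $U^\vee$ which differs from $H$ by an exceptional divisor. It defines a surface $\Sigma\subset P$, mapping birationally onto $Z$, with
$$y:=\frac{gh\cdot\Sigma}{g^2\cdot\Sigma}\le\frac12 .$$
Proposition \ref{key} and \eqref{norm} give $11y\ge3-5\gamma>\frac{11}5$, so $y>\frac15$. The Hodge index theorem on a resolution of $\Sigma$ gives $h^2\cdot\Sigma\le y^2\,(g^2\cdot\Sigma)$. Since $c=gh-h^2$, we conclude that $\gamma\ge y(1-y)>\frac4{25}$, a contradiction.
\end{proof}

\subsection{Lines meeting a triple line of second type}

For the lower bound we construct a threefold mapping to $X$, with two divisors that are contracted to a curve. Adding these divisors to a class can make it big without changing its image in $N^2(X)$.

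Consider the flags $\ell\subset\Pi\subset\Lambda\subset V$ of dimensions $2,3,4$ such that
$$f(\ell,\ell,\Lambda)=0,\qquad f(\ell,\Pi,\Pi)=0.$$
These conditions say that $\ell$ is of second type with $\Lambda=\Lambda_\ell$, and that the plane $\PP(\Pi)$ cuts $Y$ in $3\ell$. They are $12$ independent linear conditions on $f$, and the flag variety has dimension $13$. Such flags exist on a general cubic by Gounelas--Kouvidakis \cite[Theorem A]{GK}. So on $Y$ they form a curve, and a general point of any component gives a general point of the irreducible variety of pairs (cubic, flag).

Let $\Gamma$ be the normalization of one component, and regard $\ell,\Pi,\Lambda$ as bundles on $\Gamma$. At every point of $\Gamma$ we have
\begin{equation}\label{noplane}
f|_\Pi\ne0,\qquad f(\ell,\Lambda,\Lambda)\ne0,
\end{equation}
since otherwise $Y$ would contain a plane. In particular, $\ell$ determines $\Pi$ up to finitely many choices, so $d=\deg\ell^\vee$ is positive.

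The form $f|_\Pi$ trivializes $(\Pi/\ell)^{-3}$. As $Y$ is smooth, $V/\Lambda\subset S^2\ell^\vee$ is a pencil without base points, so $(V/\Lambda)\otimes\ell^\vee\to S^3\ell^\vee$ is an isomorphism. This gives $\deg V/\Lambda=2d$, and hence
\begin{equation}\label{degrees}
\deg\Pi/\ell=0,\qquad\deg\Lambda/\Pi=-d .
\end{equation}

Let $B=\PP(\ell)\to\Gamma$ be the ruled surface, and put $g_1=c_1(\ell^\vee)$. On $B$,
\begin{equation}\label{onB}
h^2=hg_1=d,\qquad g_1^2=0 .
\end{equation}
The pencils $V/\Lambda$ define an involution $x\mapsto x'$ of $B$ over $\Gamma$. It preserves $K_{B/\Gamma}=g_1-2h$, and so it preserves the numerical class $h$. Let
$$W_0=B\times_YP\longrightarrow B$$
be the family of curves $C_x$, with its section $\Delta$ given by $\ell$.

We describe $W_0$ near $\Delta$. Work locally on $B$, write $\ell=\langle x,e\rangle$, and let $v$ vary in a complement of $\ell$ in $T_x$. Let $\lambda(v)=0$ be the equation of $\Lambda$ in this three-dimensional space. Then $f(x,e,v)=a\lambda(v)$ and $f(e,e,v)=b\lambda(v)$, where the functions $a,b$ have no common zero. The point $x'$ is spanned by $bx-2ae$, so $a$ vanishes at exactly two points of each ruling. The line $\langle x,e+v\rangle$ lies on $Y$ if and only if
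\begin{equation}\label{local}
2a\lambda(v)+f(x,v,v)=0,\qquad 3b\lambda(v)+3f(e,v,v)+f(v)=0 .
\end{equation}
One of these equations defines a scheme which, near $\Delta$, is smooth of relative dimension two over $B$. The normal bundle of $\Delta$ in it is $(\ell/x)^\vee\otimes\Lambda/\ell$. In this scheme $W_0$ is the hypersurface
\begin{equation}\label{hyp}
3f(x',v,v)-2af(v)=0 .
\end{equation}
Write $\kappa_x$ for the quadratic form $f(x,\cdot,\cdot)$ on $\Lambda/\ell$. The quadratic part of \eqref{hyp} is $3\kappa_{x'}$. By \eqref{noplane}, $\kappa_x$ is zero for at most one point of each ruling. Where $a\neq0$, the first equation in \eqref{local} shows that
\begin{equation}\label{rank}
\operatorname{rank}Q_x=2+\operatorname{rank}\kappa_x .
\end{equation}
So $C_x$ is integral for a general point of \emph{every} ruling, and $W_0$ is integral.

At a general point of $\Gamma$ we can choose a basis $e_0,\dots,e_5$ adapted to the flag such that
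\begin{equation}\label{normalform}
f=x_0^2x_4+x_1^2x_5+x_0A_0+x_1A_1+A_2 .
\end{equation}
Here $A_0,A_1$ are general quadrics in $x_2,\dots,x_5$ with no $x_2^2$ term, and $A_2$ is a general cubic in these variables. The zeros of $a$ are $e_0$ and $e_1$. At these two points $\kappa_x$ has rank $2$ and $Q_x$ has rank $3$. Moreover $\kappa_{e_0}$ and $\kappa_{e_1}$ are linearly independent. So on a general ruling $\kappa_x$ is never zero, and all the curves $C_x$ are integral by \eqref{rank} and Lemma \ref{fibers}.

Let $W_1$ be the blow-up of $W_0$ along $\Delta$. Its exceptional divisor is
$$R=\{\kappa_{x'}=0\}\subset\PP_B(\Lambda/\ell).$$
We have $R=R_1+R_2$, where $R_1=\PP(\Pi/\ell)\simeq B$ and $R_2$ is the residual divisor in $\PP_B(\Lambda/\ell)$. Choose linear coordinates $(y,z,\lambda)$ for $v$ in which $\Pi$ is $y=\lambda=0$. Then $3\kappa_{x'}=y(\mu y+\nu z)$ for local functions $\mu,\nu$ on $B$, with $\nu\not\equiv0$. In the chart $y=zw$, the equation of $W_1$ takes the form
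$$wr+z\psi=0,\qquad r=\mu w+\nu,$$
with $R_1=\{z=w=0\}$ and $R_2=\{z=r=0\}$.

Where $a\ne0$ we may take the first equation of \eqref{local} as the smooth ambient scheme. It contains the $z$-axis, on which \eqref{hyp} is a unit times $z^3$ by \eqref{noplane}. Thus over $\{a\ne0\}$ the function $\psi$ is a unit along $R_1$, and $W_1$ is smooth over $B$ along $R_1$.

Finally, let $W$ be the blow-up of $W_1$ along $R_2$, and let $\phi:W\to B$ be the projection. This blow-up is an isomorphism away from $R_1\cap R_2\cap\{a=0\}$, and its fibers have dimension at most one. It has two charts,
$$\{z=rt,\ w+t\psi=0\}\qquad\text{and}\qquad\{r=zt',\ wt'+\psi=0\}.$$
So $W$ is an integral local complete intersection, and $\phi$ is flat with one-dimensional fibers. We keep the names $R$ and $R_2$ for the inverse images, which are Cartier divisors. The Cartier divisor $R_1=R-R_2$ is $\{t=0\}$ in the first chart and is empty in the second. It maps isomorphically to $B$, and $R_2|_{R_1}=\{\nu=0\}$.

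Let $j:W\to P\to X$ be the map given by the second factor of $W_0$, and put $g_2=j^*g$. The map $j$ contracts $R$ to a curve, and $g_2|_R=g_1$. We will show that
$$L=25h-3g_1-2g_2+16R_1+7R_2$$
is big.

\begin{lemma}\label{cube}
We have $L^3=3d$.
\end{lemma}

\begin{proof}
Let $m=c_1(\O(1))$ on $\PP_B(\Lambda/\ell)$. By \eqref{degrees}, the classes $m,m^2,m^3$ push forward to $1,g_1,0$ on $B$, and $m|_{R_1}\equiv0$. The exceptional divisor of $W_1$ has class $2m+h$ in $\PP_B(\Lambda/\ell)$, and its normal bundle in $W_1$ has class $g_1-h-m$. Using \eqref{onB}, we get
\begin{equation}\label{Rnumbers}
\phi_*R=2,\qquad\phi_*R^2\equiv-3h,\qquad R^3=(g_1-h-m)^2(2m+h)=3d .
\end{equation}
The function $\nu$ represents a section of $(x'\otimes\Pi/\ell\otimes\Lambda/\Pi)^\vee$. Hence
\begin{equation}\label{R1numbers}
R|_{R_1}\equiv g_1-h,\qquad R_2|_{R_1}\equiv g_1+h,\qquad R_1|_{R_1}\equiv-2h .
\end{equation}

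Put $L_0=25h-3g_1-2g_2$ and $L_1=L_0+7R$, so that $L=L_1+9R_1$. On $B$ we have $(25h-3g_1)^2=475d$ and $(25h-3g_1)h=22d$. Lemma \ref{push} then gives
$$L_0^3/d=-6\cdot6\cdot475+12\cdot21\cdot22-8\cdot36=-11844 .$$
Next, $L_0|_R=25h-5g_1$. On $B$ this class has square $375d$ and product $20d$ with $h$. By \eqref{Rnumbers},
$$(L_1^3-L_0^3)/d=21\cdot2\cdot375-147\cdot3\cdot20+343\cdot3=7959 .$$
Finally, $L_1|_{R_1}\equiv18h+2g_1$ has square $396d$ and product $20d$ with $h$. By \eqref{R1numbers},
$$(L^3-L_1^3)/d=27\cdot396-243\cdot2\cdot20+729\cdot4=3888 .$$
The three numbers add up to $3$.
\end{proof}

\begin{lemma}\label{ample}
For small rational $\epsilon>0$, the class $L_\epsilon=L-\epsilon R_1$ is ample on the general fiber $F$ of $W\to\Gamma$.
\end{lemma}

\begin{proof}
By the discussion following \eqref{normalform}, $F\to\PP(\ell)$ has integral fibers, and $R_1,R_2$ restrict to two sections which meet only where $a\ne0$. The surface $F$ is smooth at that intersection, since $\psi$ is a unit there. It is also smooth at the smooth points of the Cartier divisor $R$.

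The complement $F\setminus R$ lies in the smooth fourfold of pairs $(x,\ell_2)$ with $x\subset\ell$, $x\subset\ell_2\subset T_x$ and $\ell_2\not\subset\Pi$. It is the zero scheme of $f|_{\ell_2}$, viewed as a section of the rank two bundle of cubic forms on $\ell_2$ vanishing twice at $x$. The cubics in the ideal $(x_3,x_4,x_5)^2$ generate this bundle, and adding them to $f$ preserves both the form \eqref{normalform} and the spaces $T_x$. So $F$ is smooth by Bertini's theorem.

On $F$ the class $h$ is a fiber and $g_1=0$. Lemma \ref{push}, \eqref{Rnumbers} and \eqref{R1numbers} give
$$hg_2=6,\quad g_2^2=21,\quad hR_i=1,\quad g_2R_i=0,\quad R_1^2=-2,\quad R_1R_2=1,\quad R_2^2=-3 .$$
Since \eqref{hyp} has multiplicity two along $\Delta$, adjunction gives $K_{F/\PP(\ell)}=g_2+h-R$. Apply Lemma \ref{height} with
$$D=\tfrac15(34R_1+25R_2-9g_2),\qquad D\cdot h=1,\qquad D^2=-\tfrac{786}{25}.$$
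We obtain $25\theta=811h+315R_1+225R_2-65g_2$, and therefore
$$65L_\epsilon|_F=50\theta+3h+(410-65\epsilon)R_1+5R_2 .$$
So $L_\epsilon$ is positive on every irreducible curve dominating $\PP(\ell)$ other than $R_1$ and $R_2$. Its degrees on $R_1$, on $R_2$ and on a fiber are $2\epsilon$, $20-\epsilon$ and $11-\epsilon$. As $(L|_F)^2=199$, the Nakai--Moishezon criterion applies.
\end{proof}

\begin{proposition}\label{Lbig}
The divisor $L$ is big on $W$.
\end{proposition}

\begin{proof}
Choose $\epsilon$ as in Lemma \ref{ample}, small enough that $L_\epsilon^3>0$. Let $\mathcal L=\O_W(kL_\epsilon)$ for $k$ large and divisible. We claim that $H^2(W,\mathcal L)=0$.

Let $\beta:B\to\Gamma$ be the projection and put $\rho=\beta\circ\phi$. By Lemma \ref{ample}, the sheaf $R^1\rho_*\mathcal L$ is torsion, so it has no $H^1$. Both $\phi$ and $\beta$ have one-dimensional fibers, so
$$R^2\rho_*\mathcal L=R^1\beta_*R^1\phi_*\mathcal L.$$
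At a general point of any ruling we have $a\ne0$, $\kappa_{x'}\ne0$, and $C_x$ is integral. The fiber of $\phi$ there is irreducible, and $L_\epsilon$ has degree $11-\epsilon$ on it. Thus $L_\epsilon$ is $\phi$-ample over an open set meeting every ruling. By Serre vanishing, the support of $R^1\phi_*\mathcal L$ is finite over $\Gamma$. So $R^2\rho_*\mathcal L=0$, which proves the claim.

It follows that $h^0(\mathcal L)\ge\chi(\mathcal L)=\frac16k^3L_\epsilon^3+O(k^2)$. Hence $L_\epsilon$ is big, and so is $L=L_\epsilon+\epsilon R_1$.
\end{proof}

\subsection{Proof of Theorem \ref{cubic}}

\begin{proof}
By Proposition \ref{nefclass},
$$0\le(25c-4g^2)(g^2-\tau c)=693-495\tau,$$
so $\tau\le\frac75$.

By \eqref{onB}, the map $B\to Y$ sends $[B]$ to $\frac d3h^2$, and sends each of the curve classes $h$ and $g_1$ to $\frac d3h^3$. Applying $p_*\pi^*$ and flat base change, we find
$$j_*h=j_*g_1=\tfrac d3(g^2-c),\qquad j_*g_2=\tfrac d3g^2 .$$
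Also $j_*R_1=j_*R_2=0$. By Proposition \ref{Lbig}, a multiple of $L-\delta g_2$ is effective for small rational $\delta>0$. So a multiple of
$$j_*(L-\delta g_2)=\tfrac d3\bigl((20-\delta)g^2-22c\bigr)$$
is effective, and $\tau\ge22/(20-\delta)>\frac{11}{10}$.
\end{proof}

\begin{remark}
The constant $\frac4{25}$ of Proposition \ref{nefclass} is attained on the Fermat cubic in characteristic $2$. If $\sum x_i^3=\sum x_i^9=0$, the line joining $(x_i)$ and $(x_i^4)$ lies on that cubic. A general hyperplane section of this threefold contains no $\mathbb F_4$-point. It therefore carries a family of lines with $U=\O(-1)\oplus\O(-4)$, for which $25c=4g^2$. We do not know whether the constant can be approached on a very general complex cubic.
\end{remark}

\section{Hyperk\"ahler manifolds of any dimension}

Let $X$ be as in Theorem \ref{general}, with $n\ge2$. Let $A^k\subset H^{2k}(X,\RR)$ be the span of the algebraic classes. The Lefschetz standard conjecture says that the inverses of the hard Lefschetz isomorphisms are algebraic. It implies that the K\"unneth projectors are algebraic and that $A^k=N^k(X)$ \cite{kleiman}. In particular, for each $u\in H^{2k}(X,\RR)$ there is a unique class $u^{\mathrm{alg}}\in A^k$ having the same products with $A^{2n-k}$ as $u$.

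Let $h$ be a real multiple of an ample class with $q(h)=1$, and take the hyperk\"ahler metric with K\"ahler class $h$. Put $s=[\sigma\bar\sigma]=[\omega_J]^2+[\omega_K]^2$. For $0\le m\le n-1$ define
$$C_m=2^m\,m!\,(2n-3-2m)!!,\qquad \nu_m=\frac{s^mh^{2n-2-2m}}{C_m},$$
where $(-1)!!=1$. Since $q(\sigma,\bar\sigma)=2$, counting the pairings in \eqref{fujiki} gives
\begin{equation}\label{moments}
x^2\cdot\nu_m=q(x)+(2n-2-2m)\,q(x,h)^2+m\,|q(x,\sigma)|^2\qquad(x\in H^2(X,\RR)).
\end{equation}
The right-hand side is an affine function of $m$. By Poincar\'e duality in the subalgebra generated by $H^2$,
\begin{equation}\label{affine}
\nu_m=\nu_0+m(\nu_1-\nu_0).
\end{equation}

\begin{lemma}\label{projection}
Let $t=b_2(X)-1$. Then $s^{\mathrm{alg}}\cdot\nu_m\ge2+\frac{4m}t$.
\end{lemma}

\begin{proof}
As $\nu_0$ is algebraic, $s^{\mathrm{alg}}\cdot\nu_0=s\cdot\nu_0=2$. By \eqref{affine}, it remains to treat $m=1$.

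Let $\xi=\sum e_ie_i^\vee\in H^4(X,\RR)$, where $(e_i)$ and $(e_i^\vee)$ are $q$-dual bases of $h^\perp$. The inverse of $h^{2n-2}:H^2\to H^{4n-2}$ is an algebraic class in $H^2\otimes H^2$. By \eqref{moments}, its restriction to the diagonal is $C_0^{-1}\bigl(\xi+\frac1{2n-1}h^2\bigr)$. Hence $\xi\in A^2$.

Write $\langle u,u'\rangle=uu'h^{2n-4}$ for $u,u'\in H^4$. For $e,e'\in h^\perp$ and $x\in H^2$, relation \eqref{fujiki} gives
$$\langle\xi,ee'\rangle=\tfrac12C_1(t+2)\,q(e,e'),\qquad ee'xh^{2n-3}=C_0\,q(e,e')\,q(x,h).$$
Thus $\langle\xi,\xi\rangle=\frac12C_1t(t+2)$, and the class $s_0=s-\frac2t\xi$ satisfies $\langle\xi,s_0\rangle=0$ and $s_0h^{2n-3}=0$.

It follows that $\langle\xi,s_0^{\mathrm{alg}}\rangle=0$. It also follows that the algebraic class $s_0^{\mathrm{alg}}h^{2n-3}$ is numerically trivial, hence zero. So $s_0^{\mathrm{alg}}$ is a real primitive $(2,2)$-class, and $\langle s_0^{\mathrm{alg}},s_0^{\mathrm{alg}}\rangle\ge0$ by the Hodge--Riemann relations. Since $s^{\mathrm{alg}}=\frac2t\xi+s_0^{\mathrm{alg}}$,
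$$C_1\,s^{\mathrm{alg}}\cdot\nu_1=\langle s^{\mathrm{alg}},s\rangle=\langle s^{\mathrm{alg}},s^{\mathrm{alg}}\rangle\ge\frac4{t^2}\langle\xi,\xi\rangle=C_1\Bigl(2+\frac4t\Bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $m=\lfloor k/2\rfloor\ge1$ and $l=2n-k\ge2$. The class
$$\alpha=(s^mh^{k-2m})^{\mathrm{alg}}\in A^k$$
is nef by the first part of Lemma \ref{wirt}. By \eqref{moments},
$$\alpha h^l=C_m\,h^2\cdot\nu_m=(2n-1-2m)\,C_m .$$
For either parity of $k$, the constant in Lemma \ref{wirt} equals $2/(2n-1-2m)$. So if $\alpha$ were pseudoeffective, we would have $\alpha sh^{l-2}\le2C_m$. However, $\alpha h^{l-2}$ and $s^{\mathrm{alg}}h^{l-2}$ are both algebraic, so Lemma \ref{projection} gives
$$\alpha sh^{l-2}=\alpha\,s^{\mathrm{alg}}h^{l-2}=C_m\,s^{\mathrm{alg}}\cdot\nu_m>2C_m .\qedhere$$
\end{proof}

The strict inclusion of cones in Ottem's theorem also extends to all polarization types.

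\begin{corollary}
If $(X,h)$ is a very general polarized fourfold of $K3^{[2]}$-type, of any degree and divisibility, then $\eff_2(X)\subsetneq\nef^2(X)$.
\end{corollary}

\begin{proof}
Here $N^2(X)$ is spanned by $h^2$ and $q^\vee=h^2+\xi$, and we have $q^\vee xy=25q(x,y)$ and $(q^\vee)^2=575$ (see \cite{ogrady}). For a surface of class $ah^2+bq^\vee$, Lemma \ref{wirt} reads $0\le2a+50b\le6a+50b$. So $\eff_2(X)$ lies in the cone spanned by $q^\vee$ and $25h^2-q^\vee$. These classes have squares $575$ and $1200$ and product $50$, so every pseudoeffective class is nef. The inclusion is strict by Theorem \ref{general}.
\end{proof}

\begin{remark}
One can run the proof of Theorem \ref{general} with the real span of the Hodge classes in place of $A^k$. It then needs no conjecture. On any projective hyperk\"ahler $2n$-fold and for $2\le k\le2n-2$, it gives a class in this span which is non-negative on all $k$-dimensional subvarieties and is not a limit of classes of effective $\RR$-cycles.
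\end{remark}

\end{document}
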